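\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Wandering intervals in affine interval exchange transformations with prescribed slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37C15, 37E05; Secondary: 37B10}
\keywords{interval exchange transformations, wandering intervals, Denjoy's theorem}

\begin{abstract}
We give a necessary and sufficient condition for a permutation and a slope vector to be those of an affine Denjoy counterexample: some interval exchange with this permutation must have two non-homologous periodic orbits, one contracted and the other expanded by the slopes. In genus at least two, this holds for every vector with slopes on both sides of $1$ which are not all powers of one number. We also prove that every minimal interval exchange which is not uniquely ergodic is a factor of an affine one with wandering intervals, whereas Denjoy's theorem holds over a residual set of interval exchanges in every genus.
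\end{abstract}

\maketitle

\section{Introduction}

A piecewise affine homeomorphism of the circle with irrational rotation number has no wandering interval \cite{De,He}. This form of Denjoy's theorem fails for affine interval exchange transformations (AIET) of higher genus. Let us call {\it Denjoy counterexample} an AIET which has a wandering interval and is semi-conjugated to a minimal interval exchange transformation (IET). The first one, due to Levitt \cite{Le}, is not uniquely ergodic. A uniquely ergodic one was found by Camelier and Gutierrez \cite{CG} and studied by Cobo \cite{Co}.

Bressaud, Hubert and Maass \cite{BHM} built counterexamples over all self-similar IET whose expansion factor has another real conjugate larger than one. Some complex eigenvalues were treated in \cite{CGM}. Marmi, Moussa and Yoccoz \cite{MMY} built counterexamples over almost every IET of genus at least two, a result on which the rigidity theorem of \cite{GU} relies. Cases without wandering intervals appear in \cite{Co,TU,FHZ}.

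These existence theorems start from an IET whose renormalization is well understood, and take the slopes in an unstable direction attached to it. They leave two questions open. Given a slope vector, is there a counterexample with these slopes? And what happens over an IET about whose renormalization nothing is assumed?

Our main result answers the first question. The {\it multiplier} of a periodic orbit of an IET, for a slope vector $w=(w_1,\ldots,w_r)$, is the product of the $w_a$ along its itinerary.

\begin{theo}\label{main}
Let $\pi$ be an irreducible permutation of $r$ letters and let $w\in(0,\infty)^r$. The following are equivalent.
\begin{enumerate}
\item There is a Denjoy counterexample with permutation $\pi$ and slope vector $w$.
\item There is one which is semi-conjugated to a uniquely ergodic IET without connections.
\item Some IET with permutation $\pi$ (zero lengths being allowed) has two non-homologous periodic orbits, with multipliers $<1$ and $>1$ respectively.
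\end{enumerate}
\end{theo}

Homology refers to the suspension surface; a combinatorial definition is given in subsection \ref{loops}. In genus one (3) never holds, and one recovers Denjoy's theorem. In general (3) is an open condition on $w$. In higher genus it can fail only for trivial or arithmetic reasons.

\begin{theo}\label{slopes}
Let $\pi$ be irreducible of genus at least two. Assume that $\min w_a<1<\max w_a$ and that the $w_a$ are not all integer powers of one real number. Then the properties of Theorem \ref{main} hold.
\end{theo}

The first assumption is satisfied by every AIET which is not an IET. The second one excludes only countably many rays of vectors $\log w$, and cannot be removed (see section \ref{hyp}).

For the second question, we show that the phenomenon found by Levitt occurs over all non-uniquely ergodic IET. A vector $\gamma\in\RR^r$ is seen as a function constant on each exchanged interval. Let $C(T)$ be the open cone of the $\gamma$ such that $\int\gamma\,d\mu<0<\int\gamma\,d\mu'$ for two $T$-invariant probability measures $\mu,\mu'$.

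\begin{theo}\label{nue}
Let $T$ be any minimal IET which is not uniquely ergodic. Then $C(T)\neq\emptyset$, and almost every $\gamma\in C(T)$ has the following properties.
\begin{enumerate}
\item There is an AIET with slopes $e^{-\gamma_a}$ semi-conjugated to $T$.
\item The wandering intervals of any such AIET $f$ fill a set of full Lebesgue measure and form finitely many orbits.
\item Each of them satisfies $|f^n(J)|\le\exp(-|n|/\log^2|n|)$ for $|n|$ large.
\end{enumerate}
The set of $\gamma\in C(T)$ for which (1) or (2) fails meets each line parallel to $(1,\ldots,1)$ in a set of Hausdorff dimension zero.
\end{theo}

Thus an IET over which Denjoy's theorem holds is uniquely ergodic. Such IET have measure zero in genus at least two by \cite{MMY}. Nevertheless they are topologically generic (Theorem \ref{generic}).

\subsection{Reader's guide}

As in \cite{CG,Co,BHM}, a wandering interval is obtained by blowing up an orbit along which the products of the slopes are summable. As in \cite{BHM}, we look for this orbit among the {\it minimal points}, where the broken line of Birkhoff sums of $\gamma=-\log w$ is lowest. The difficulty is that the broken line may come back near its minimum infinitely often.

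In section \ref{construction} we prevent this by choosing the combinatorics. We twist many times along the two orbits of condition (3). After rescaling, the broken line then moves by steps $1$ and $-\xi$ with $\xi$ irrational, so it has a single lowest valley. Because the two orbits are not homologous, the induced map satisfies (3) again, and the procedure can be iterated. The converse is proved in section \ref{proof}, by closing up the past and the future of a wandering interval into two disjoint orbits.

In section \ref{sectnue} the combinatorics is given, and returns near the minimum are removed by tilting the broken line. The idea is that of the isolation lemma of \cite{MVV}. Section \ref{hyp} discusses the hypotheses.

\section{Preliminaries}

\subsection{Words and sequences}

Let $A=\{1,\ldots,r\}$. In linear formulas, a word $u$ stands for the vector of $\ZZ^r$ which counts its letters. For $\gamma\in\RR^r$ we write $\gamma(u)=\langle\gamma,u\rangle$ and $\|\gamma\|=\sum|\gamma_a|$. For $x\in A^\ZZ$ and $n\geq0$ put
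$$\gamma_n(x)=\gamma(x_0\ldots x_{n-1}),\qquad \gamma_{-n}(x)=-\gamma(x_{-n}\ldots x_{-1}).$$
The point $x$ is {\it minimal} if $\gamma_n(x)\ge0$ for all $n\in\ZZ$. It is {\it summable} if $\sum_{n\in\ZZ}e^{-\gamma_n(x)}<\infty$.

The vector $\gamma$ is {\it mixed} if it has coordinates of both signs, {\it incommensurable} if it is not a multiple of an integer vector, and {\it non-vanishing} if $\gamma(u)\ne0$ for every non-empty word $u$. A mixed non-vanishing vector is incommensurable. A mixed incommensurable vector has two coordinates of opposite signs with irrational ratio.

\subsection{Interval exchange transformations}

We refer to \cite{Yo} and to \cite[Section 1]{MMY} for the facts recalled here. Let $\pi$ be irreducible. Put $\Omega_{ab}=-\Omega_{ba}=1$ if $a<b$ and $\pi(a)>\pi(b)$, and let the other entries be zero. The rank of $\Omega$ is $2g$, where $g$ is the genus. For a non-zero vector $\lambda\geq0$, cut $[0,\|\lambda\|)$ into consecutive half-open intervals $I_a$ of lengths $\lambda_a$. The IET $T_\lambda=T_{(\lambda,\pi)}$ translates $I_a$ by $(\Omega\lambda)_a$.

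By irreducibility, the graph on $A$ whose edges are given by $\Omega_{ab}\ne0$ is connected. Moreover the vector $\tau_a=a-\pi(a)$ satisfies
\begin{equation}\label{tau}
\sum_a\tau_a=0,\qquad \sum_{a\le i}\tau_a<0<\sum_{\pi(a)\le i}\tau_a\quad(1\le i<r).
\end{equation}
These conditions imply that all the coordinates of $\Omega\tau$ are positive.

If $\nu$ is a finite invariant measure of $T=T_\lambda$ and $\bar\nu=(\nu(I_a))_a$, then
\begin{equation}\label{count}
\nu([0,Tt))-\nu([0,t))=(\Omega\bar\nu)_a\qquad(t\in I_a).
\end{equation}
In particular $\bar\nu$ determines $\nu$ when $T$ is minimal.

A {\it connection} is an orbit segment from an inner endpoint of some $T(I_a)$ to the first inner endpoint of some $I_b$ that it meets. An IET without connections is minimal, and rationally independent lengths give no connections \cite{Ke}.

For an IET without connections, Rauzy induction gives first return maps $T_{(\lambda',\pi')}$ to arbitrarily short initial intervals. Here $\pi'$ is irreducible of genus $g$ and $\lambda=B\lambda'$. The columns of the invertible matrix $B$ are the return words $\sigma(a)$, and $B$ is positive after enough steps. The same $\pi'$ and $\sigma$ describe $T_{B\lambda'}$ as a tower over $T_{(\lambda',\pi')}$ for every $\lambda'\ge0$. When $\lambda'>0$, every connection of $T_{B\lambda'}$ contains a connection of $T_{(\lambda',\pi')}$. If $T_\lambda$ is uniquely ergodic, the cones $B\RR_+^r$ shrink to the ray of $\lambda$. Uniquely ergodic IET without connections have full measure \cite{Ma,Ve2} and are residual \cite{KR}.

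For $T$ minimal, let $X_T\subset A^\ZZ$ be the closure of the set of itineraries. It is a minimal subshift. Each of its points codes an orbit of $T$, or of the left-continuous version of $T$, whose two halves are dense.

\subsection{Affine interval exchange transformations}

An AIET $f$ with permutation $\pi$ and slopes $w_a=e^{-\gamma_a}$ is a bijection of $[0,1)$ which rearranges $r$ half-open intervals according to $\pi$, and is affine with slope $w_a$ on the $a$-th one. It is {\it semi-conjugated} to a minimal IET $T=T_{(\lambda,\pi)}$ if there is a continuous non-decreasing map $h$ which sends the closure of the $a$-th interval onto $\overline{I_a}$ and satisfies $h\circ f=h+(\Omega\lambda)_a$ on that interval. We also require the itineraries of $f$ to lie in $X_T$, which is automatic when $T$ has no connections.

The points with a given itinerary $x$ form an interval. If it is non-trivial, it is a {\it wandering interval} $J$: its iterates are disjoint and $|f^n(J)|=e^{-\gamma_n(x)}|J|$. The next lemma is the construction of \cite[Section 4]{BHM}.

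\begin{lemma}\label{blow}
Let $T$ be minimal. There is a Denjoy counterexample with slopes $e^{-\gamma_a}$ semi-conjugated to $T$ if and only if $X_T$ contains a summable point.
\end{lemma}

\begin{proof}
The itinerary of a wandering interval is summable. Conversely, let a summable point $x$ code the orbit $(t_n)$. Place in $[0,1)$, in the order of the $t_n$, intervals $J_n$ with total length one and lengths proportional to $e^{-\gamma_n(x)}$. The $J_n$ with $x_n=a$ fill an interval up to a null set, and so do the corresponding $J_{n+1}$. The increasing affine map between these two intervals has slope $e^{-\gamma_a}$ and sends $J_n$ to $J_{n+1}$. This defines $f$, and $h$ is the monotone extension of $J_n\mapsto t_n$. By right continuity, all itineraries of $f$ are limits of shifts of $x$.
\end{proof}

\subsection{Loops and pairs}\label{loops}

A {\it loop} of $T_\lambda$ is the itinerary $u$ of a periodic point over its least period. It is shared by an open interval of periodic points; let $p$ be one of them. For $\tilde\lambda$ close to $\lambda$, a fixed neighbourhood of $p$ still follows $u$ under $T_{\tilde\lambda}$, and comes back translated by
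$$\delta_u(\tilde\lambda)=\langle\Omega\tilde\lambda,u\rangle .$$
So $u$ remains a loop if $\delta_u(\tilde\lambda)=0$. If all the non-empty intervals of $T_\lambda$ are translated by rational numbers, then $T_\lambda$ is periodic and $\lambda$ is a positive combination of its loops.

A {\it pair} for $\pi$ consists of two loops $(u,v)$ of the same $T_\lambda$, with $\lambda\ge0$. It is {\it opposite} for $\gamma$ if $\gamma(u)>0>\gamma(v)$. It is {\it free} if $\Omega u$ and $\Omega v$ are linearly independent; this is what we mean by non-homologous orbits. So condition (3) of Theorem \ref{main} asks for a free opposite pair.

Since $\Omega\tau$ is positive, a pair which is not free satisfies
\begin{equation}\label{kappa}
\Omega v=\kappa\,\Omega u\neq0\quad\text{for some rational }\kappa>0 .
\end{equation}
Apply \eqref{count} to the counting measure on the orbit coded by $v$, and sum along the orbit coded by $u$. This gives $\langle\Omega v,u\rangle=0$ for every pair. Hence free pairs exist only if $g\ge2$.

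\section{Construction of minimal points}\label{construction}

Throughout this section $g\ge2$.

\subsection{Existence of free pairs}

\begin{lemma}\label{pair}
If $\gamma$ is mixed and incommensurable, there is an opposite pair $(u,v)$ such that either $(u,v)$ is free or $\gamma(u)/\gamma(v)$ is irrational.
\end{lemma}

\begin{proof}
Assume that there is none. Let $a,b$ be any two letters such that $\gamma_a/\gamma_b$ is negative and irrational. Then $\Omega_{ab}\ne0$, for otherwise $a$ and $b$ would be loops of $T_{e_a+e_b}$. Let $V$ be spanned by the basis vectors $e_a,e_b$. For $d\ne a,b$, let $k_d$ be the vector of $e_d+V$ orthogonal to $\Omega V$. By antisymmetry, the coordinates $a,b,d$ of $\Omega k_d$ vanish.

We claim that $\langle\gamma,k_d\rangle=0$. Suppose not, and let $F=V+\RR e_d$. The plane $F\cap\gamma^\perp$ is not rational, so its rational vectors lie on a line. The projections along $k_d$ of the rational vectors of $F$ are dense in this plane. Choose such a projection $\lambda$, off that line, with $\lambda_a,\lambda_b,\lambda_d>0$. The three translations of $T_\lambda$ are rational, so $\lambda$ is a positive combination of loops $c_i$. If the numbers $\gamma(c_i)$ were commensurable, $\lambda$ would lie in a rational subspace of $F\cap\gamma^\perp$, which it does not. They take both signs because $\langle\gamma,\lambda\rangle=0$. So two of them have a negative irrational ratio, contrary to our assumption.

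By the claim, $\gamma\in\Omega V$. Thus
$$\gamma_d=\alpha\,\Omega_{da}+\beta\,\Omega_{db}\qquad(d\in A),$$
where $|\alpha|=|\gamma_b|$ and $|\beta|=|\gamma_a|$ have irrational ratio. The plane $W=\Omega V$ is the smallest rational subspace containing $\gamma$, so it does not depend on the choice of $a,b$.

As $\gamma$ lies in the image of $\Omega$, relation \eqref{kappa} implies $\gamma(v)=\kappa\gamma(u)$. So every opposite pair would be free, and there is no opposite pair at all. In particular $\Omega_{dd'}\neq0$ whenever $\gamma_d\gamma_{d'}<0$.

If $\gamma_d\gamma_b<0$, it follows that $\gamma_d/\gamma_b$ is irrational, and hence that $\Omega e_d\in W$. The same holds if $\gamma_d\gamma_a<0$. If $\gamma_d=0$, then $\Omega_{da}=\Omega_{db}=0$, so the coordinate $d$ vanishes on $W$. In that case $\Omega_{dd'}=0$ for all $d'$ with $\gamma_{d'}\ne0$. Since the graph of $\Omega$ is connected, no $\gamma_d$ is zero. Therefore the image of $\Omega$ is $W$ and $g=1$, a contradiction.
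\end{proof}

\begin{lemma}\label{free}
If $\gamma$ is mixed and non-vanishing, there is a free opposite pair.
\end{lemma}

\begin{proof}
The hyperplane $\gamma^\perp$ is not rational, so it contains a positive vector with rationally independent coordinates. Apply Rauzy induction to this vector until $B>0$. Then ${}^tB\gamma$ is mixed and non-vanishing, and Lemma \ref{pair} gives it an opposite pair for $\pi'$. Applying $\sigma$, we get a pair $(u,v)$ of some $T_{\lambda}$ with $\lambda>0$, which is opposite for $\gamma$.

Suppose that it is not free. Then $\delta_u$ and $\delta_v$ have the same kernel. This is a rational hyperplane, whose image under $\Omega$ has dimension at least $2g-1>1$. Move $\lambda$ slightly in it, so that $\lambda$ is rational and $\Omega\lambda\notin\RR\,\Omega u$. The loops $u,v$ persist. Since $\lambda$ is a combination of loops, some loop $c$ satisfies $\Omega c\notin\RR\,\Omega u$. As $\gamma(c)\neq0$, one of $(u,c)$ and $(c,v)$ is a free opposite pair.
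\end{proof}

\subsection{Twisting along a pair}

The next lemma describes the Dehn twists along two loops in symbolic terms.

\begin{lemma}\label{twist}
Let $(u,v)$ be a pair for $\pi$, opposite for some vector. There is a sequence of Rauzy steps, with data $\pi',\sigma,B$, and one can place $m_a\geq1$ marks of type $u$ and $n_a\ge1$ marks of type $v$ between the letters of each $\sigma(a)$, so that the following holds. For $M,N\ge1$, let $\sigma^{M,N}(a)$ be obtained by inserting $u^M$ at the marks of type $u$ and $v^N$ at the marks of type $v$. Let $B^{M,N}$ be the matrix with these columns.
\begin{enumerate}
\item For every $\lambda'>0$, the IET $T_{(B^{M,N}\lambda',\pi)}$ is a tower over an initial interval, with first return map $T_{(\lambda',\pi')}$ and return words $\sigma^{M,N}(a)$. Each of its connections contains a connection of $T_{(\lambda',\pi')}$.
\item $B^{M,N}$ is positive, and $B^{M,N}\RR^r_+$ has diameter at most $1$ in the Hilbert metric of $\RR_+^r$.
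\item $m=\pm\,{}^tB\Omega u$ and $n=\pm\,{}^tB\Omega v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u,v$ be loops of $T_{\lambda_0}$. Take a uniquely ergodic IET without connections close to $T_{\lambda_0}$, and apply many Rauzy steps to it. We may assume that on the slice $\|\lambda\|=\|\lambda_0\|$ of the closed cone $B\RR_+^r$, each of the functions $\lambda_a$, $|\delta_u|$, $|\delta_v|$ is positive and varies by a factor less than $e^{1/2}$. On this cone the map
$$\Phi\lambda=\lambda+M|\delta_u(\lambda)|\,u+N|\delta_v(\lambda)|\,v$$
is linear, and its image has Hilbert diameter at most $1$.

Let $\lambda=B\lambda'$ be in the slice, with $\lambda'>0$. Put $T=T_\lambda$, $q=|u|$ and $\delta=\delta_u(\lambda)$. Let $J$ be a small fixed interval around the point $p$ of subsection \ref{loops}. By our choices, $|\delta|$ is much smaller than $|J|$, and the floors $T^kJ$, $0\le k<q$, are disjoint and miss the induction interval.

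Stretch each floor by inserting an interval of length $M|\delta|$ at $T^kp$. Map each stretched floor by translation onto the next one, and the last one onto the stretched copy of $J+\delta$. Do the same for $v$, with $N$ in place of $M$, and keep $T$ elsewhere. Each $I_a$ is now cut into consecutive pieces which are sent to consecutive pieces of the same lengths. So the new map is $T_{\Phi\lambda}$.

Let $J_u$ be the half-open interval with endpoints $p$ and $p+\delta$. An orbit which was about to enter $J_u$ now first makes $M$ turns in the inserted intervals, and then resumes its former course. So the first return map to the induction interval is unchanged. Its return words receive $u^M$ before each visit to $J_u$, and likewise $v^N$ before each visit to $J_v$. Erasing the inserted points from a connection of $T_{\Phi\lambda}$ leaves a connection of $T$.

Consider the couples $(\lambda',t)$ with $t$ interior to the $a$-th interval of $T_{(\lambda',\pi')}$. They form a connected set. Until its return, the orbit of $t$ meets no endpoint of an exchanged interval or of the induction interval. So the new return word is locally constant on this set, hence constant. As $u$ and $v$ are linearly independent, the numbers $m_a$ and $n_a$ of visits to $J_u$ and $J_v$ are constant too. We place the marks using any one couple $(\lambda',t)$.

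The towers cover $J_u$, so $\langle m,\lambda'\rangle=|\delta_u(B\lambda')|$, and similarly for $n$. This gives (3), the positivity of $m$ and $n$, and $B^{M,N}=\Phi B$. Items (1) and (2) follow.
\end{proof}

\subsection{The basic procedure}

Let $(u_1,v_1)$ be a free pair for $\pi_1=\pi$ which is opposite for $\gamma$. We define a free pair $(u_j,v_j)$ for a permutation $\pi_j$, for every $j\geq1$.

Given $(u_j,v_j)$, Lemma \ref{twist} provides $\pi_{j+1}$, marked words $\sigma_j(a)$, and positive integer vectors $m_j,n_j$. These vectors are independent, by item (3) of the lemma and because the pair is free. So there is an irrational $\xi_j>0$ such that
$$\omega_j=m_j-\xi_jn_j$$
is mixed. It is also non-vanishing. By Lemma \ref{free}, choose a free pair $(u_{j+1},v_{j+1})$ for $\pi_{j+1}$ which is opposite for $\omega_j$. Let $F_j$ be the finite set of words lying between two consecutive marks in some $\sigma_j(a)\sigma_j(b)$.

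All these objects are fixed before the numbers of twists $M_j,N_j$, which we now choose one level at a time. Define the morphism and the vector
$$\Theta_j=\sigma_1^{M_1,N_1}\circ\cdots\circ\sigma_{j-1}^{M_{j-1},N_{j-1}},\qquad \gamma^j_a=\gamma(\Theta_j(a)),$$
with $\Theta_1$ the identity. Suppose that $(u_j,v_j)$ is opposite for $\gamma^j$, as is the case for $j=1$. A {\it valley} of level $j$ is a two-sided sequence
$$y=\Theta_j(\ldots v_jv_j\,s\,u_ju_j\ldots),\qquad s\in F_j .$$
Its heights $\gamma_n(y)$ tend to $+\infty$ linearly in both directions. Hence
$$Z(y)=\sum_{n\in\ZZ}\exp\big(\min_k\gamma_k(y)-\gamma_n(y)\big)$$
is finite. It does not depend on the origin. Let $K_j$ be the largest value of $Z$ on the valleys of level $j$.

\subsection{Convergence of the series}

\begin{lemma}\label{valley}
Let $M_j=\lfloor t/\gamma^j(u_j)\rfloor$ and $N_j=\lfloor t\xi_j/|\gamma^j(v_j)|\rfloor$. If $t$ is large enough, then $(u_{j+1},v_{j+1})$ is opposite for $\gamma^{j+1}$ and $K_{j+1}\le K_j+2^{-j}$.
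\end{lemma}

\begin{proof}
The implied constants below do not depend on $t$. An insertion of $u_j^{M_j}$ changes the height by $t+O(1)$, and an insertion of $v_j^{N_j}$ changes it by $-t\xi_j+O(1)$. So $\gamma^{j+1}=t\omega_j+O(1)$, which gives the first assertion.

Fix $s\in F_{j+1}$, and let $y$ be the corresponding valley of level $j+1$. The marks cut the sequence $\sigma_j(\ldots v_{j+1}\,s\,u_{j+1}\ldots)$ into words $s_k\in F_j$, $k\in\ZZ$. Define $H_k$, up to an additive constant, by letting $H_{k+1}-H_k$ be $1$ or $-\xi_j$ according as the mark between $s_k$ and $s_{k+1}$ has type $u_j$ or $v_j$.

The $H_k$ are pairwise distinct because $\xi_j$ is irrational. They grow linearly as $k\to\pm\infty$ because $\omega_j(u_{j+1})>0>\omega_j(v_{j+1})$. After renumbering we may therefore assume that
$$H_0=0,\qquad H_k\ge c|k|\quad\text{for some }c>0.$$
In particular, the mark before $s_0$ has type $v_j$ and the mark after it has type $u_j$.

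Put the origin of $y$ at the beginning of $\Theta_j(s_0)$. The height at the beginning of $\Theta_j(s_k)$ is then $tH_k+O(|k|)$. Cut $y$ into the central block $\Theta_j(v_j^{N_j}s_0u_j^{M_j})$ and one block for each $k\ne0$. The latter is the image under $\Theta_j$ of $s_k$ together with the power inserted on its side away from $s_0$. It has $O(t)$ letters, and for large $t$ all its heights exceed $ct|k|/2$.

The minimal height of $y$ is at most $0$. So it is attained in the central block, and the other blocks contribute to $Z(y)$ at most
$$O(t)\sum_{k\neq0}e^{-ct|k|/2},$$
which tends to $0$. For large $t$, the central block is a piece of a valley of level $j$ which contains the minimum of that valley. So it contributes at most $K_j$. Since $F_{j+1}$ is finite, the lemma follows.
\end{proof}

\begin{prop}\label{exist}
If there is a free pair for $\pi$ which is opposite for $\gamma$, then there is a uniquely ergodic IET $T=T_{(\lambda,\pi)}$ without connections such that $X_T$ contains a summable minimal point.
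\end{prop}

\begin{proof}
Apply Lemma \ref{valley} for $j=1,2,\ldots$. At step $j$, take $t$ so large that in each valley of level $j$ the window of radius $j$ around a minimum lies inside $\Theta_j(v_j^{N_j}su_j^{M_j})$.

Let $B_j$ be the matrix of $\sigma_j^{M_j,N_j}$. By compactness there are positive vectors $\lambda^j$ with $\lambda^j=B_j\lambda^{j+1}$. Put $T_j=T_{(\lambda^j,\pi_j)}$ and $T=T_1$. By Lemma \ref{twist}, $T_j$ is the first return map of $T$ to an initial interval, with return words $\Theta_j(a)$. The length of this interval tends to zero.

A connection of $T$ would contain a connection of every $T_j$, hence arbitrarily small positive points. So $T$ has none. The vector $\bar\nu$ of any invariant measure belongs to all the cones $B_1\cdots B_j\RR_+^r$. By item (2) of Lemma \ref{twist} and Birkhoff's contraction theorem, these cones shrink to a ray. So $T$ is uniquely ergodic.

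Both types of marks occur in each $\sigma_j(a)$. Hence the itineraries of $T_j$ contain a word $v_j^{N_j}su_j^{M_j}$ with $s\in F_j$. Thus some point of $X_T$ agrees on $[-j,j)$ with a valley of level $j$ centred at a minimum. Any accumulation point $x$ of these points is minimal and satisfies $\sum_ne^{-\gamma_n(x)}\le K_1+1$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Proposition \ref{exist} and Lemma \ref{blow} show that (3) implies (2), and (2) implies (1). The remaining implication follows from Lemma \ref{blow} and the next lemma, in which the genus is arbitrary.

\begin{lemma}\label{converse}
If $T$ is minimal and $X_T$ contains a summable point $x$, then there is a free opposite pair.
\end{lemma}

\begin{proof}
Let $(t_n)$ be the orbit coded by $x$. Its points are distinct, and after a shift we may assume that $t_0$ is an inner point of the domain. Since $\gamma_n(x)\to+\infty$ as $|n|\to\infty$, there is an interval $I=(\alpha,\beta)$ around $t_0$ such that $\gamma_n(x)>\|\gamma\|$ whenever $n\ne0$ and $t_n\in I$.

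{\bf Step 1.} We shrink $I$ so that the first forward return and the first backward return of $t_0$ to $I$ lie on opposite sides of $t_0$. Suppose, for instance, that both are on the right. Let $\beta_+$ be the smallest point to the right of $t_0$ visited by the forward orbit before it enters $(\alpha,t_0)$. Define $\beta_-$ in the same way for the backward orbit. Then $\beta_\pm<\beta$ and $\beta_+\ne\beta_-$. It suffices to replace $\beta$ by a number strictly between $\beta_+$ and $\beta_-$.

{\bf Step 2.} Let $t_q$ and $t_{-p}$ be these two returns, and put
$$P=\{t_{-p},\ldots,t_{q-1}\},\qquad P'=\{t_{-p+1},\ldots,t_q\}.$$
By Step 1, the increasing bijection from $P'$ to $P$ sends $t_q$ to $t_0$, sends $t_0$ to $t_{-p}$, and fixes the other points. Its composition with $t_n\mapsto t_{n+1}$ is a permutation of $P$ with two cycles. Their itineraries are
$$u=x_0\ldots x_{q-1},\qquad v=x_{-p}\ldots x_{-1}.$$
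This permutation is increasing on the points with a given letter, and rearranges these groups of points according to $\pi$. Replacing each point by a unit interval, we obtain the IET $T_{u+v}$, with loops $u$ and $v$. By the choice of $I$,
\begin{equation}\label{large}
\gamma(u)>\|\gamma\|,\qquad\gamma(v)<-\|\gamma\|.
\end{equation}

{\bf Step 3.} Suppose that $(u,v)$ is not free, and let $\kappa$ be as in \eqref{kappa}. For an integer $k\in[0,p+q]$, let $\varphi(k)$ be the number of unit intervals of the cycle $v$ to the left of $k$, minus $\kappa$ times the corresponding number for $u$.

By \eqref{count}, $\varphi$ takes the same value at the left endpoints of all the intervals of one cycle. Across an interval of $u$ it changes by $-\kappa$, and across an interval of $v$ it changes by $1$. Some interval of $u$ is adjacent to an interval of $v$, so the oscillation of $\varphi$ is at most $1+\kappa$. Each coordinate of the vector $v-\kappa u$ is a difference of two values of $\varphi$. Therefore $|\gamma(v)-\kappa\gamma(u)|\le(1+\kappa)\|\gamma\|$, which contradicts \eqref{large}.
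\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}]
The vector $\gamma=-\log w$ is mixed and incommensurable. Let $(u,v)$ be given by Lemma \ref{pair}. If it is free we are done. Otherwise $\gamma(u)/\gamma(v)$ is irrational and \eqref{kappa} holds. In Lemma \ref{twist} we then have $n=\kappa m$, so
$${}^tB^{M,N}\gamma={}^tB\gamma+sm,\qquad s=M\gamma(u)+N\kappa\gamma(v).$$
These values of $s$ are dense in $\RR$.

The vector ${}^tB\gamma$ is not a multiple of $m$. Indeed, $\gamma$ would otherwise be a multiple of $\Omega u$, and $\gamma(u)$ would vanish. Since $m>0$, the vector ${}^tB\gamma+sm$ is therefore mixed for all real $s$ in some open interval. It is non-vanishing for all but countably many $s$. By Lemma \ref{free} it has a free opposite pair for some $s$, and hence for all nearby $s$.

We can thus choose $M,N$ so that Proposition \ref{exist} applies to $\pi'$ and ${}^tB^{M,N}\gamma$. It gives a minimal IET $T_{(\lambda',\pi')}$ with a summable point $x'$. The tower $T_{(B^{M,N}\lambda',\pi)}$ is minimal, and $\sigma^{M,N}(x')$ is summable for $\gamma$. Lemma \ref{blow} concludes the proof.
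\end{proof}

\section{Non-uniquely ergodic interval exchange transformations}\label{sectnue}

We now prove Theorem \ref{nue}. No renormalization is used.

\subsection{Isolation of the minimum}

\begin{lemma}\label{isolation}
Let $L,R>0$. Let $(s_k)$ be real numbers indexed by an interval of integers of diameter at most $12L$. Let $E$ be the set of $c\in\RR$ such that $k\mapsto s_k-ck$ is within $R$ of its minimum at two indices at distance at least $L$. Then $E$ is covered by $24$ intervals of length $16R/L$.
\end{lemma}

\begin{proof}
Let $k(c)$ be an index where the minimum is attained. It is a non-decreasing function of $c$. Put $\eta=4R/L$, and let $c\in E$, with indices $k<k'$. Comparing $k(c+\eta)$ with $k'$ at the parameter $c+\eta$ gives $\eta\,k(c+\eta)\ge\eta k'-R$. Likewise $\eta\,k(c-\eta)\le\eta k+R$. Hence $k(c+\eta)-k(c-\eta)\ge L/2$. So $E$ contains at most $24$ points at mutual distances larger than $2\eta$.
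\end{proof}

Let $T$ be minimal, and let $z^1,\ldots,z^r$ be the itineraries of the left endpoints of the $I_a$. Every word of $X_T$ occurs in some $z^a$ at a place which covers the coordinate $0$. Indeed, the points following this word form a half-open interval, and the orbit of its left endpoint meets the left endpoint of some $I_a$ while it follows the word.

A {\it window} of level $j$ is a sequence $z^a$ together with an interval $[l2^j,l'2^j]$, where $-6\le l<l'\le6$ are integers. There are $78r$ windows at each level. Let $(R_j)$ be one of the two sequences $j^2$ and $2^jj^{-3/2}$. We say that $\gamma$ is {\it good} if it is non-vanishing and the following holds for all large $j$: in each window of level $j$, the indices $k$ where $\gamma_k(z^a)$ is within $R_j$ of its minimum on the window are at mutual distances less than $2^j$.

Apply Lemma \ref{isolation} on a line $\gamma^0-c(1,\ldots,1)$. The condition of level $j$ fails only on a bounded number of intervals of length $16R_j2^{-j}$. The non-vanishing condition fails for countably many $c$. So the parameters which are not good have Hausdorff dimension zero for the first sequence $(R_j)$. They have Lebesgue measure zero for the second one. By Fubini's theorem, almost every $\gamma$ is good for the second sequence.

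\begin{lemma}\label{good}
Let $\gamma$ be good. Then $X_T$ contains at most $78r$ minimal points. If $x\in X_T$ satisfies $\gamma_n(x)\ge-2\log|n|$ for large $|n|$, then for large $j$
$$\gamma_n(x)>R_j/2\qquad\text{whenever }2^j\le|n|<2^{j+1}.$$
In particular $x$ is summable.
\end{lemma}

\begin{proof}
Let $x\in X_T$ and $L=2^j$. The word $x[-3L,3L)$ occurs in some $z^a$ with its origin at a position $p$ such that $|p|\le3L$. Choose a window of level $j$ which contains $[p-2L,p+2L]$ and is contained in $[p-3L,p+3L]$.

If $x$ is minimal, the minimum on this window is attained at $p$. It is attained only there, because $\gamma$ is non-vanishing. So the window determines $x[-2L,2L)$. Letting $j\to\infty$ gives the bound $78r$.

Under the second hypothesis, for large $j$ the minimum on the window is at least $\gamma_p(z^a)-R_j/2$. If $L\le|n|<2L$, goodness forces the value at $p+n$ to exceed this minimum by more than $R_j$. This is the required inequality.
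\end{proof}

\subsection{Proof of Theorem \ref{nue}}

Two distinct invariant probability measures have non-proportional vectors $\bar\nu$, so $C(T)\ne\emptyset$. Let $\gamma\in C(T)$ be good.

For every $N$ there are words $u,v$ of $X_T$ with $\gamma(u)>N\|\gamma\|$ and $\gamma(v)<-N\|\gamma\|$. By minimality, some word $vsu$ occurs in $X_T$. Its partial sums attain their minimum at distance more than $N$ from both ends. By compactness, $X_T$ contains a minimal point. It is summable by Lemma \ref{good}, and Lemma \ref{blow} gives (1).

Let $f$ be any AIET as in (1). At a point with itinerary $x$, the derivative of $f^n$ is $e^{-\gamma_n(x)}$. This derivative has integral one, so it exceeds $n^2$ on a set of measure at most $n^{-2}$. By the Borel--Cantelli lemma and Lemma \ref{good}, almost every point has a summable itinerary.

A summable sequence is a shift of a minimal point. So summable sequences form a countable set, made of at most $78r$ orbits. Each of them is the itinerary of at most one point or of a wandering interval, and every wandering interval arises in this way. This proves (2). Item (3) is Lemma \ref{good} with $R_j=2^jj^{-3/2}$. The last assertion follows by taking $R_j=j^2$. \qed

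\section{The hypotheses of the theorems}\label{hyp}

\subsection{Commensurable slopes}

When all the slopes are powers of one number, both answers occur. Let $\pi$ reverse the order of four intervals. The words $14$ and $3$ are loops of $T_{(1,0,1,1)}$. Their images under $\Omega$ are $(1,0,0,-1)$ and $(1,1,0,-1)$, so they form a free pair. By Theorem \ref{main}, there is a uniquely ergodic Denjoy counterexample with slopes $(\frac12,1,2,1)$.

There is none with slopes $(\frac12,1,1,2)$. In that case, bijectivity forces the first interval to be twice as long as the last one. The map then swaps these two intervals and has periodic points. We have not obtained an explicit list of the commensurable vectors for which condition (3) fails.

\subsection{Exceptional slopes in Theorem \ref{nue}}

One cannot replace ``almost every'' by ``every'' in Theorem \ref{nue}. We use the skew products of Veech \cite{Ve1}.

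Choose an irrational $\alpha$ with convergents $p_k/q_k$ (not consecutive) such that $\eta_k=q_k\alpha-p_k$ is positive and
$$\sum_kq_k\eta_k<\tfrac1{100},\qquad q_{k+1}\ge100q_k,\qquad\eta_{k+1}\le\tfrac1{100}\eta_k .$$
Let $\beta=10\sum\eta_k$, and let $S$ be the rotation by $\alpha$. Let $s=-1$ on $[0,\beta)$ and $s=1$ elsewhere. The map $T(t,\epsilon)=(St,s(t)\epsilon)$ of $[0,1)\times\{\pm1\}$ is an exchange of six intervals. Put $\gamma(t,\epsilon)=\epsilon$.

\begin{prop}
The map $T$ is minimal and $\gamma\in C(T)$, but $X_T$ has no summable point.
\end{prop}

\begin{proof}
Write $q=q_k$ and $\eta=\eta_k$. Let $|n|\le14q$. The distance from $n\alpha$ to $\ZZ$ is $|n|\eta/q$ if $q$ divides $n$, and exceeds $2\eta$ otherwise. Moreover $\beta$ is within $\eta$ of $Q\alpha$ modulo $1$, where $Q=10(q_1+\cdots+q_k)\in[10q,11q]$. It follows that for $|m|\le3q$,
\begin{equation}\label{sep}
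\operatorname{dist}(m\alpha-\beta,\ZZ)\ge\eta,\qquad\text{and}\qquad\operatorname{dist}(m\alpha,\ZZ)\ge\eta\ \text{ if }m\ne0 .
\end{equation}
In particular $\beta$ is not on the $S$-orbit of $0$.

If $T$ were not minimal, it would have a proper invariant finite union of intervals, since it has no periodic points. This would be the graph of a step function $G$ with $s=G\cdot G\circ S$. Then $s$ would have an even number of jumps on the orbit of $0$, whereas it has exactly one.

The interval $[0,\beta)$ is a disjoint union of intervals $E_k\cup S^{5q_k}E_k$ with $|E_k|=5\eta_k$. Let $\chi_k=1-2\cdot\mathbf 1_{E_k}$ and $G=\prod_k\prod_{i=1}^{5q_k}\chi_k\circ S^{-i}$. Since $25\sum q_k\eta_k<1/4$, this product converges almost everywhere and $\int G>0$. It satisfies $s=G\cdot G\circ S$. So the graphs of $\pm G$ carry invariant measures with means $\pm\int G$, and $\gamma\in C(T)$.

Finally, let $(t_n,\epsilon_n)$ be an orbit, with itinerary $x$. The sign $\kappa_n=\epsilon_n\epsilon_{n+q}$ changes only when $t_n\in[-\eta,0)\cup[\beta-\eta,\beta)$ modulo $1$. By \eqref{sep} it changes at most once on $[-2q,q)$. If $\kappa=-1$ on $[0,q)$, then $\gamma_{2q}(x)=0$. If $\kappa=-1$ on $[-2q,-q)$, then $\gamma_{-2q}(x)=0$. Otherwise $\kappa=1$ on $[-q,0)$, and $\gamma_q(x)=-\gamma_{-q}(x)$. So for every $k$ and every $x\in X_T$, one of the numbers $\gamma_{\pm q_k}(x)$, $\gamma_{\pm2q_k}(x)$ is non-positive.
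\end{proof}

\subsection{Uniquely ergodic transformations}

Theorem \ref{nue} does not extend to all minimal IET of higher genus, even for non-affine maps. We say that {\it Denjoy's theorem holds over $T$} if no map $f$ of the following kind has a wandering interval. It is a bijection with increasing absolutely continuous branches, $\log f'$ has bounded variation, and $f$ is semi-conjugated to $T$.

The proof of the next result rests on a Denjoy--Koksma inequality at one-cylinder approximations. Such inequalities are used for skew products in \cite{HW}.

\begin{theo}\label{generic}
For every irreducible $\pi$, Denjoy's theorem holds over $T_{(\lambda,\pi)}$ for a residual set of $\lambda$.
\end{theo}

\begin{proof}
Let $\lambda_0$ be a column of a positive Rauzy matrix, and put $q=\|\lambda_0\|$. Then $T_{\lambda_0}$ is a single tower, so it permutes the $q$ unit intervals cyclically. For each $Q$, the rays of such vectors with $q\ge Q$ are dense.

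Let $\lambda=\lambda_0+\tau$, where $\tau$ satisfies \eqref{tau} and $\|\tau\|<1/(4q)$. These rays form an open set which accumulates on the ray of $\lambda_0$. Compared with $T_{\lambda_0}$, the discontinuities of $T_\lambda$ move to the left and those of its inverse move to the right. All translations increase, by less than $1/(4q)$. Hence the first $q$ points of the forward orbit of any $t\in[k,k+\frac12]$, $k\in\ZZ$, lie one in each interval $[l,l+\frac34]$. Likewise the first $q$ preimages of any $t\in[k-\frac12,k]$ lie one in each interval $[l-\frac34,l]$.

For a residual set of $\lambda$, the map $T_\lambda$ is minimal and uniquely ergodic, and has this property, after rescaling, for infinitely many $q$. Let $f$ be semi-conjugated to it by $h$, and put $\psi=\log f'$. Let $\nu$ be the probability measure sent by $h$ to normalized Lebesgue measure.

The function $\psi$ is a uniform limit of step functions. By unique ergodicity, its Birkhoff averages converge uniformly to $\int\psi\,d\nu$. Since $\int(f^n)'=1$, this mean is zero. Now compare the value of $\psi$ at each of the $q$ orbit points above with its $\nu$-average on the preimage under $h$ of the corresponding closed unit interval. At every point, one of the two Birkhoff sums of length $q$, forward or backward, is then bounded by $2\operatorname{Var}\psi$ in absolute value. Therefore
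$$(f^q)'+(f^{-q})'\ge e^{-2\operatorname{Var}\psi}$$
for infinitely many $q$. Integrating over a wandering interval gives a contradiction.
\end{proof}

In genus at least two, the minimal IET over which Denjoy's theorem holds thus form a residual set of measure zero, and they are all uniquely ergodic. We do not know a characterization of this set comparable to Theorem \ref{main}.

\begin{thebibliography}{MMY}

\bibitem[BHM]{BHM} X. Bressaud, P. Hubert, A. Maass, Persistence of wandering intervals in self-similar affine interval exchange transformations, Ergodic Theory Dynam. Systems 30 (2010).

\bibitem[CG]{CG} R. Camelier, C. Gutierrez, Affine interval exchange transformations with wandering intervals, Ergodic Theory Dynam. Systems 17 (1997).

\bibitem[Co]{Co} M. Cobo, Piece-wise affine maps conjugate to interval exchanges, Ergodic Theory Dynam. Systems 22 (2002).

\bibitem[CGM]{CGM} M. Cobo, R. Guti\'errez-Romo, A. Maass, Wandering intervals in affine extensions of self-similar interval exchange maps: the cubic Arnoux--Yoccoz map, Ergodic Theory Dynam. Systems 38 (2018).

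\bibitem[De]{De} A. Denjoy, Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore, J. Math. Pures Appl. 11 (1932).

\bibitem[FHZ]{FHZ} S. Ferenczi, P. Hubert, L. Q. Zamboni, Languages of general interval exchange transformations, arXiv:2212.01024.

\bibitem[GU]{GU} S. Ghazouani, C. Ulcigrai, A priori bounds for GIETs, affine shadows and rigidity of foliations in genus two, Publ. Math. IH\'ES 138 (2023).

\bibitem[He]{He} M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, Publ. Math. IH\'ES 49 (1979).

\bibitem[HW]{HW} P. Hubert, B. Weiss, Ergodicity for infinite periodic translation surfaces, Compos. Math. 149 (2013).

\bibitem[Ke]{Ke} M. Keane, Interval exchange transformations, Math. Z. 141 (1975).

\bibitem[KR]{KR} M. Keane, G. Rauzy, Stricte ergodicit\'e des \'echanges d'intervalles, Math. Z. 174 (1980).

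\bibitem[Le]{Le} G. Levitt, La d\'ecomposition dynamique et la diff\'erentiabilit\'e des feuilletages des surfaces, Ann. Inst. Fourier 37 (1987).

\bibitem[MMY]{MMY} S. Marmi, P. Moussa, J.-C. Yoccoz, Affine interval exchange maps with a wandering interval, Proc. London Math. Soc. 100 (2010).

\bibitem[Ma]{Ma} H. Masur, Interval exchange transformations and measured foliations, Ann. of Math. 115 (1982).

\bibitem[MVV]{MVV} K. Mulmuley, U. Vazirani, V. Vazirani, Matching is as easy as matrix inversion, Combinatorica 7 (1987).

\bibitem[TU]{TU} F. Trujillo, C. Ulcigrai, Affine IETs with a singular conjugacy to an IET, arXiv:2210.14202.

\bibitem[Ve1]{Ve1} W. Veech, Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod 2, Trans. Amer. Math. Soc. 140 (1969).

\bibitem[Ve2]{Ve2} W. Veech, Gauss measures for transformations on the space of interval exchange maps, Ann. of Math. 115 (1982).

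\bibitem[Yo]{Yo} J.-C. Yoccoz, Continued fraction algorithms for interval exchange maps: an introduction, in Frontiers in Number Theory, Physics, and Geometry I, Springer, 2006.

\end{thebibliography}

\end{document}
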